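\documentclass[a4paper,twoside,11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\pt}{\mathfrak{t}}
\newcommand{\Norm}{\mathfrak{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tA}{\tilde{A}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\hs}[2]{\langle #1, #2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

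\title{One spin symbol for the three equations $x^2-2py^2=-1,\pm2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Milovic showed that, for each $E\in\{-1,\pm2\}$, the primes $p$ for which $x^2-2py^2=E$ has an integer solution have lower density at least $\frac{21}{64}$ and upper density at most $\frac{11}{32}$. He also showed that $16$ divides the narrow class number of $\QQ(\sqrt{2p})$ for a set of primes of density $\frac1{64}$. We give a short proof of both results. The obstruction to each equation is identified with the quadratic residue symbol $(v/u)$ of the field $\QQ(\sqrt{2E})$, where $u+v\sqrt2$ has absolute norm $p$. One elementary bilinear estimate then bounds the sums of type I and of type II in all three cases.
\end{abstract}

\section{Introduction}
For an odd prime $p$, let $C$ be the narrow class group of $k=\QQ(\sqrt{2p})$, let $h^+(2p)=|C|$, and let $\pt$ be the prime of $k$ above $2$. Write $c_{-1}$ for the class of $(\sqrt{2p})$, write $c_2$ for the class of $\pt$, and put $c_{-2}=c_{-1}c_2$. For $E\in\{-1,\pm2\}$, the equation
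$$
x^2-2py^2=E
$$
is solvable in integers precisely when $c_E=1$. By genus theory, the $2$-part of $C$ is cyclic, one of the three classes $c_E$ is trivial, and the other two equal the element of order $2$. So the equation is solvable for just one value $E=E_p$. Put
$$
\delta(X;E)=\frac{|\{p\leq X: E_p=E\}|}{|\{p\leq X\}|}.
$$
A conjecture of Stevenhagen \cite{SteConj} predicts that $\delta(X;E)\to\frac13$. The work of R\'edei \cite{Redei} and Scholz \cite{Scholz} confines the limit points of $\delta(X;E)$ to the interval $[\frac5{16},\frac38]$. After conditional progress for $E=-1$ by Koymans and Milovic \cite{KM2}, Milovic \cite{Mil} obtained the following two theorems.

\begin{theorem}\label{THM1}
For each $E\in\{-1,\pm2\}$,
$$
\frac{21}{64}\leq\liminf_{X\to\infty}\delta(X;E)\leq\limsup_{X\to\infty}\delta(X;E)\leq\frac{11}{32}.
$$
\end{theorem}

\begin{theorem}\label{THM2}
The primes $p$ with $16\mid h^+(2p)$ have natural density $\frac1{64}$.
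\end{theorem}

The proof in \cite{Mil} first passes to the class numbers of $\QQ(\sqrt{-p})$ and $\QQ(\sqrt{-2p})$ by a theorem of Kaplan and Williams \cite{KW84}, and then to quartic residue symbols by criteria of Leonard and Williams \cite{LW82}. This leaves three sums over primes, each of which is estimated by adapting a different paper. The first uses \cite{Milovic2}, which rests on the P\'olya--Vinogradov inequality. The second uses \cite{KM1}, which rests on Burgess's bound. The third uses Koymans's analysis \cite{Koymans} of a product of a quartic and a quadratic symbol.

We give a proof that uses none of these results and estimates the three sums at once. Besides genus theory and the standard properties of quadratic Hilbert symbols \cite{Neu}, it quotes only the prime ideal theorem for ray classes \cite[Chapter XV]{Lang} and the general form of Vinogradov's method in \cite[Proposition 5.2]{FIMR}.

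\section{Main strategy}
Let $S$ be the set of odd primes with $8\mid h^+(2p)$. The primes outside $S$ are covered by the following classical fact, whose proof falls out of our set-up in Section~\ref{sClassical}.

\begin{prop}\label{PropClassical}
The set $S$ has density $\frac1{16}$. For each $E$, the primes $p\notin S$ with $E_p=E$ have density $\frac5{16}$.
\end{prop}

Put $s_E(p)=0$ for $p\notin S$, and for $p\in S$ put
$$
s_E(p)=\begin{cases}1&\text{if }16\mid h^+(2p)\text{ or }E_p=E,\\-1&\text{otherwise.}\end{cases}
$$

\begin{prop}\label{PropMain}
For each $E\in\{-1,\pm2\}$ we have $\sum_{p\leq X}s_E(p)\ll X^{1-\frac1{11000}}$.
\end{prop}

The signs $s_{-2}$, $s_2$, $s_{-1}$ are those called $\alpha_p$, $\beta_p$, $\alpha_p\beta_p$ in \cite{Mil}, where the exponents saved are $\frac1{3200}$, $\frac1{200}$, $\frac1{25000}$ respectively.

\begin{proof}[Proof of Theorems~\ref{THM1} and \ref{THM2}]
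Let $P$ be the number of primes $p\leq X$ in $S$. Among them, let $P_0$ count those with $16\mid h^+(2p)$, and let $P_E$ count those with $16\nmid h^+(2p)$ and $E_p=E$. Then
$$
\sum_{p\leq X}s_E(p)=2(P_0+P_E)-P,\qquad \sum_E\sum_{p\leq X}s_E(p)=4P_0-P.
$$
By the two propositions, each of the four sets just counted has density $\frac1{64}$. This proves Theorem~\ref{THM2}. It also shows that the primes with $E_p=E$ and $16\nmid h^+(2p)$ have density $\frac5{16}+\frac1{64}=\frac{21}{64}$. The primes with $16\mid h^+(2p)$ add at most $\frac1{64}$, which proves Theorem~\ref{THM1}.
\end{proof}

To prove Proposition~\ref{PropMain}, we attach to $E$ the subfields $F=\QQ(\sqrt{2E})$ and $K=F(\sqrt2)$ of $\mathbb{C}$:
$$
\begin{array}{c|ccc}
E&2&-2&-1\\ \hline
F&\QQ&\QQ(\sqrt{-1})&\QQ(\sqrt{-2})\\
K&\QQ(\sqrt2)&\QQ(\zeta_8)&\QQ(\zeta_8)
\end{array}
$$
We show that if $w=u+v\sqrt2\in K$ has norm $p$, then $s_E(p)$ is the quadratic residue symbol $[w]=(v/u)_F$ times a factor that depends only on $w$ modulo a power of $2$. A sum of $[w]$ over $w$ is already a bilinear form in a residue symbol of $F$. A multiplication rule for $[wz]$ turns a sum over products into a bilinear form in a residue symbol of $K$. Thus the same lemma supplies both inputs to Vinogradov's method.

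Several ideas come from earlier work. Friedlander and Iwaniec \cite{FI1} studied a symbol of this shape on $\ZZ[i]$, and Merikoski \cite{Mer} studied a cubic analogue on $\ZZ[\zeta_{12}]$. Our Lemma~\ref{LemMult} follows \cite[Lemma 20.1]{FI1} and its counterpart \cite[Proposition 8]{Milovic2} for $\ZZ[\sqrt2]$. For $\QQ(\sqrt{-2p})$ with $p\equiv-1\bmod 16$, Milovic \cite[Section 2]{Milovic2} evaluated a quartic Artin symbol on an explicit ideal of order $4$ by comparing it with a character of conductor $16$, and Lemmas~\ref{LemRoot} and \ref{LemChar} adapt that idea. Quadratic symbols over $\ZZ[i]$ also arise, by ``field lowering'', inside the type I estimates of \cite{KM1, Koymans}. The main new step is Proposition~\ref{PropFormula} for $E<0$, which puts these two cases in the same form as the case $E=2$.

\section{Algebraic criteria}
\subsection{Preliminaries}
For a number field $L$, put $R_L=\OO_L[\frac12]$, and let $\Norm$ denote the norm to $\QQ$. For $a,b\in R_L$ with $b\neq0$, define
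$$
\leg abL=\prod_{\qq\nmid2}\leg a\qq^{\mathrm{ord}_\qq b},
$$
written $(a/b)_L$, where $(a/\qq)\in\{0,\pm1\}$ is the quadratic residue symbol. Divisibility and coprimality refer to $R_L$, except for congruences modulo powers of $2$. If $L'/L$ is a finite extension, $a\in R_L$ and $0\neq b\in R_{L'}$, then
\begin{equation}\label{normrule}
\leg ab_{L'}=\leg a{N_{L'/L}\,b}_L.
\end{equation}

Each of the fields $F$ and $K$ has class number $1$ and a single prime above $2$. Let $F_2$ and $K_2$ be the completions at that prime, and let $\hs ab_F$ be the quadratic Hilbert symbol of $F_2$. The product formula gives the reciprocity law
\begin{equation}\label{QR}
\leg ab_F=\hs ab_F\leg ba_F
\end{equation}
for non-zero $a,b\in R_F$, provided that one of them is positive if $F=\QQ$. We set $\hs0b_F=1$. Since the squares are open in $F_2^\times$, we have the following fact.
\begin{equation}\label{LC}
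\hs ab_F\text{ is constant near each point of }F_2\times F_2^\times\text{ where }a\neq0\text{ or }b\text{ is a square.}
\end{equation}

Finally, put $\ve=1+\sqrt2$, and fix an even Dirichlet character $\kappa$ modulo $16$ of order $4$. Thus $\kappa(\pm7)=-1$, and $\kappa(m)^2=1$ exactly when $m\equiv\pm1\bmod8$.

\subsection{Square roots of the classes $c_E$}
\begin{lemma}\label{LemRoot}
Let $x,m\in\ZZ$ satisfy $x^2-Em^2=2p$. Then $m$ is odd, and there is an ideal $\aaa$ of $\OO_k$ with $\OO_k/\aaa\cong\ZZ/m\ZZ$ such that $(x-\sqrt{2p})$ equals $\aaa^2$ if $E=-1$ and $\pt\aaa^2$ if $E=\pm2$. The class of $\aaa^2$ is $c_E$.
\end{lemma}

\begin{proof}
Reduction modulo $4$ shows that $m$ is odd. The element $x-\sqrt{2p}$ has norm $Em^2$ and is divisible in $\OO_k$ by no rational prime. So each prime $q\mid m$ splits in $k$, and exactly one prime above $q$ divides $x-\sqrt{2p}$, with exponent $2\,\mathrm{ord}_qm$. This gives the factorization. The last claim holds because a principal ideal has class $1$ or $c_{-1}$ according as its generator has positive or negative norm.
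\end{proof}

\subsection{A character of order four}
Let $p\equiv1\bmod8$, and write $p=2g^2-h^2$ with $g>0$. Both $g$ and $h$ are odd. Choose $\nu=\pm1$ with $\nu g\equiv1\bmod4$, and put
$$
\theta=2g+\sqrt{2p}.
$$
This element has norm $2h^2$ and is totally positive. By Lemma~\ref{LemRoot} it has even valuation at every odd prime, so $k(\sqrt{\nu\theta})/k$ is unramified at those primes. Let $\chi(\aaa)\in\{\pm1\}$ be the Artin symbol of an odd ideal $\aaa$ in this extension.

\begin{lemma}\label{LemChar}
The map $\psi(\aaa)=\kappa(\Norm\aaa)\chi(\aaa)$ induces a character of $C$ of order $4$. It satisfies $\psi(c_{-1})=\nu$ and $\psi(c_2)=\kappa(h)^2$.
\end{lemma}

\begin{proof}
Choose $r\in\ZZ_2$ with $r^2=p$ and $r\equiv1\bmod4$. Identify the completion $k_\pt$ with $\QQ_2(\sqrt2)$ so that $\nu\sqrt{2p}=r\sqrt2$. Then
$$
\frac{\nu\theta}{2+\sqrt2}=(2\nu g-r)+(r-\nu g)\sqrt2\equiv1\bmod4.
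$$
The square root of this quotient generates an unramified extension of $k_\pt$, so the quotient has trivial Hilbert symbol with every unit. Hence, if $\gamma\in k^\times$ is a unit at $\pt$, then
$$
(\nu\theta,\gamma)_\pt=(2+\sqrt2,\gamma)_\pt=\kappa(\Norm\gamma)\in\{\pm1\}.
$$
The second equality holds because $\sqrt{2+\sqrt2}=\zeta_{16}+\zeta_{16}^{-1}$, and the local Artin symbol of $\gamma$ raises $\zeta_{16}$ to the power $(\Norm\gamma)^{-1}\equiv\pm1\bmod8$. The product formula now shows that $\psi((\gamma))$ is the product of the Hilbert symbols $(\nu\theta,\gamma)$ at the two real places. This product is $1$ if $\Norm\gamma>0$ and $\nu$ if $\Norm\gamma<0$. So $\psi$ is a character of $C$, and $\psi(c_{-1})=\nu$.

We have $\psi(\aaa)^2=\kappa(\Norm\aaa)^2$. Lemma~\ref{LemRoot} with $(x,m)=(2g,h)$ therefore gives $\psi(c_2)=\kappa(h)^2$. Finally, a prime $q\equiv5\bmod8$ that is a non-residue modulo $p$ splits in $k$, and $\psi^2=-1$ at the primes above it. So $\psi$ has order $4$.
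\end{proof}

As the $2$-part of $C$ is cyclic, the kernel of $\psi$ is $C^4$. The element of order $2$ lies in $C^4$ exactly when $8\mid h^+(2p)$. Therefore
\begin{equation}\label{critS}
p\in S\iff g\equiv1\bmod4\ \text{ and }\ h\equiv\pm1\bmod8.
\end{equation}
Suppose that $p\in S$, so that $\nu=1$, and let $\aaa$ be as in Lemma~\ref{LemRoot}. Its class has order dividing $4$. If $16\mid h^+(2p)$, this class lies in $C^4$. Otherwise it lies in $C^4$ exactly when its square $c_E$ is trivial. Since $\psi(\aaa)^2=\psi(c_E)=1$, we obtain
\begin{equation}\label{sEpsi}
s_E(p)=\psi(\aaa)=\kappa(m)\chi(\aaa).
\end{equation}

\subsection{Proof of Proposition~\ref{PropClassical}}\label{sClassical}
The genus character $\aaa\mapsto(\Norm\aaa/p)$ takes the value $(E/p)$ at $c_E$. So for $p\equiv3,5,7\bmod8$ we have $p\notin S$ and $E_p=-2,-1,2$ respectively. These primes contribute density $\frac14$ to each $E$.

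For $p\equiv1\bmod8$, Lemma~\ref{LemChar} shows that the values $(1,-1)$, $(-1,1)$, $(-1,-1)$ of the pair $(\nu,\kappa(h)^2)$ correspond to $p\notin S$ with $E_p=-1,2,-2$ respectively, and that $(1,1)$ corresponds to $p\in S$. In particular, the pair depends only on $p$. We may take $2g+h\sqrt2=(2+\sqrt2)w$, where $w=u+v\sqrt2$ is a totally positive generator of a prime of $\ZZ[\sqrt2]$ above $p$. Then $(g,h)=(u+v,u+2v)$.

As $w$ runs over the odd residue classes modulo $8$, the pair $(g,h)$ runs over all pairs modulo $8$ with $h$ odd. So each of the four cases accounts for one eighth of the classes, the remaining half having $g$ even. Multiplication by $\ve^2$ sends $(g,h)$ to $(3g+2h,4g+3h)$ and preserves each case. Each case is thus a union of one eighth of the narrow ray classes modulo $8$. There are two primes of $\ZZ[\sqrt2]$ above $p$, so by the prime ideal theorem for ray classes each case has density $\frac1{16}$ among the rational primes. \qed

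\subsection{The spin symbol}
We have $R_K=R_F[\sqrt2]$. For $w=u+v\sqrt2$ with $u,v\in R_F$ and $u\neq0$, put
$$
w'=u-v\sqrt2,\qquad [w]=\leg vu_F.
$$
In this subsection, symbols without a subscript are taken over $F$.

\begin{lemma}\label{LemMult}
Let $w=u+v\sqrt2$ and $z=x+y\sqrt2$ lie in $R_K$, and write $wz=U+V\sqrt2$ and $\rho=ww'$. Suppose that $uxU\neq0$, and that $w$ and $z$ are totally positive if $F=\QQ$. Then
$$
[wz]=\mu(w,z)[w][z]\leg{z'}w_K,\qquad\text{where }\ \mu(w,z)=\hs ux\hs{uy}{uxU}\hs\rho{uU}.
$$
The function $\mu$ is locally constant on the subset of $K_2\times K_2$ where $uxU\neq0$.
\end{lemma}

\begin{proof}
We have $U=ux+2vy$ and $V=uy+vx$. The last claim follows from \eqref{LC}, since $uxU$ is a square when $y=0$.

If $u,v$ or $x,y$ have a common prime factor, then so do $U,V$, and both sides of the formula vanish. Assume otherwise. Let $e=\gcd(u,y)$, taken positive if $F=\QQ$, and write $u=eu_1$, $y=ey_1$, $U=eU_1$. Then $e$ is coprime to $vx$, and $U_1=u_1x+2vy_1$ is coprime to $u_1$ and to $y_1$. Since $V\equiv vx\bmod e$ and $u_1V=vU_1+y_1\rho$, we have
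$$
[wz]=\leg{vx}e\leg{u_1}{U_1}\leg{y_1}{U_1}\leg\rho{U_1}.
$$
By \eqref{QR} and the congruence $\rho\equiv-2v^2\bmod e$,
\begin{align*}
\leg{u_1}{U_1}&=\hs{u_1}{2U_1}\leg{vy_1}{u_1},&
\leg{y_1}{U_1}&=\hs{y_1}{u_1xU_1}\leg{y_1}{u_1x},\\
\leg\rho{U_1}&=\hs e{-2}\leg\rho U,&
\leg xe\leg{y_1}x&=\hs ex[z].
\end{align*}
(If $y=0$, then $U_1=u_1x$ is a unit and the second identity reads $1=1$.) The relation $\hs{u_1}{-u_1}=1$ gives $\hs{u_1}{2U_1}=\hs{u_1}{-2x}\hs{u_1}{u_1xU_1}$. Multiplying out, we find
$$
[wz]=\hs u{-2x}\hs{uy}{uxU}[w][z]\leg\rho U.
$$
Finally, $U=uz'+y\sqrt2\,w$ and $\rho\equiv-2v^2\bmod u$. So \eqref{normrule} and \eqref{QR} give
\[
\leg\rho U=\hs\rho U\leg Uw_K=\hs\rho U\leg u\rho\leg{z'}w_K=\hs\rho{uU}\hs u{-2}\leg{z'}w_K.\qedhere
\]
\end{proof}

\subsection{The formula for $s_E(p)$}\label{sFormula}
Let $p\in S$. Let $\omega=A+B\sqrt2\in\OO_K$, with $A,B\in R_F$, be an element of norm $2p$, totally positive if $F=\QQ$. Since the norm is squarefree, $A$ and $B$ are coprime. If $E=2$, define $g$ and $h$ by $\omega=2g+h\sqrt2$.

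If $E<0$, put $n=-2/E$, so that $F=\QQ(\sqrt{-n})$, and write $A=a_0+a_1\sqrt{-n}$ and $B=b_0+b_1\sqrt{-n}$. Let a bar denote complex conjugation, and write $\Norm A=A\bar A$ for elements of $F$. The norms of $\omega$ to $\QQ(\sqrt2)$ and $\QQ(\sqrt E)$ are $\omega\bar\omega=2g+h\sqrt2$ and $\omega\bar\omega'=x+m\sqrt E$, where the integers $g,h,x,m$ are given by
\begin{equation}\label{ghxm}
2g=\Norm A+2\Norm B,\quad h=A\bar B+\bar AB,\quad x=\Norm A-2\Norm B,\quad m=2n(a_0b_1-a_1b_0).
\end{equation}
Thus $x^2-Em^2=2p$. In all three cases $g>0$ and $p=2g^2-h^2$.

\begin{prop}\label{PropFormula}
We have $s_E(p)=\Phi(\omega)[\omega]$, where
$$
\Phi(\omega)=\begin{cases}
\kappa(h)\hs gh_\QQ&\text{if }E=2,\\
\kappa(m)\hs{2\Norm A}m_\QQ\,\hs{-2na_1}{\Norm A}_\QQ&\text{if }E<0.
\end{cases}
$$
\end{prop}

\begin{proof}
For $E=2$, apply \eqref{sEpsi} with $(x,m)=(2g,h)$. Then $\theta\equiv4g\bmod\aaa$, so $\chi(\aaa)=(g/h)_\QQ=\hs gh_\QQ[\omega]$.

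For $E<0$, apply \eqref{sEpsi} with $x$ and $m$ from \eqref{ghxm}. Now $\theta\equiv2g+x=2\Norm A\bmod\aaa$. Since $\Norm A$ need not be coprime to $m$, we replace $A$ by
$$
\tA=A+tB=\ta_0+\ta_1\sqrt{-n}.
$$
Here $t$ is $2^l$ times the product of the primes that divide $m$ but not $\Norm A$, and $l$ is large. As $m\neq0$, we have $AB\neq0$, and $\ta_1\neq0$ for large $l$.

We claim that no prime $q\mid m$ divides $\Norm\tA$. This is clear if $q\nmid\Norm A$. Otherwise some prime $\qq$ of $F$ above $q$ divides $A$. It also divides $\bar AB-A\bar B=m\sqrt{-n}/n$, and hence it divides $\bar A$. So $q\mid A$, and $\Norm\tA\equiv t^2\Norm B\not\equiv0\bmod q$. This proves the claim.

Using $\sqrt{2p}\equiv x\bmod\aaa$ and \eqref{ghxm}, we find
$$
\frac{(\theta+th)^2}\theta=\theta+2th+t^2\,\frac{2g-\sqrt{2p}}2\equiv2\Norm\tA\bmod\aaa.
$$
The left side is $\theta$ times a square, so $\chi(\aaa)=(2\Norm\tA/m)_\QQ$. Since $m=2n(b_1\tA-\ta_1B)$, the rules \eqref{QR} and \eqref{normrule} give
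$$
\chi(\aaa)=\hs{2\Norm\tA}m_\QQ\leg m{\tA}_F=\hs{2\Norm\tA}m_\QQ\leg{-2n\ta_1}{\Norm\tA}_\QQ\leg B{\tA}_F.
$$
A common prime factor of $\ta_0$ and $\ta_1$ would divide both $m$ and $\Norm\tA$, so there is none. As $\Norm\tA\equiv\ta_0^2\bmod\ta_1$ and $\tA\equiv A\bmod B$, reciprocity yields
$$
\chi(\aaa)=\hs{2\Norm\tA}m_\QQ\,\hs{-2n\ta_1}{\Norm\tA}_\QQ\,\hs B{A\tA}_F\leg BA_F.
$$
As $l\to\infty$ we have $\tA\to A$ in $F_2$, and the formula follows from \eqref{LC}.
\end{proof}

For example, let $p=113$ and $\omega=3+\zeta_8+2\zeta_8^2-2\zeta_8^3$. For $E=-2$ we get $A=3+2i$, $B=\frac12(3-i)$, $m=-9$, $\Phi(\omega)=-1$ and $[\omega]=1$. For $E=-1$ we get $A=3-\frac12\sqrt{-2}$, $B=\frac32+\sqrt{-2}$, $m=15$ and $\Phi(\omega)=[\omega]=1$. Hence $E_{113}=-1$, in agreement with $15^2-226=-1$.

\section{Construction of the spin sequence}
Fix $E$. If $F=\QQ$, let $\WW$ be the set of odd totally positive elements of $\ZZ[\sqrt2]$. Otherwise let $\WW=1+2\ZZ[\zeta_8]$. In either case $\WW$ is closed under multiplication, and its elements have the form $u+v\sqrt2$ with $u,v\in\OO_F$ and $u$ odd. Every odd ideal of $\OO_K$ has a generator in $\WW$. In the first case this is because $\Norm\ve=-1$. In the second it is because $\zeta_8$ and $\ve$ generate the group $(\ZZ[\zeta_8]/2)^\times$ of order $8$.

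\begin{lemma}\label{LemPeriodic}
There are an integer $j\geq1$ and a function $\varphi:\WW\to\{0,\pm1,\pm i\}$ such that $s_E(p)=\varphi(w)[w]$ for every $w\in\WW$ of prime norm $p$, and such that for $w,z\in\WW$ the values $\varphi(w)$ and $\mu(w,z)$ depend only on $w$ and $z$ modulo $2^j$.
\end{lemma}

\begin{proof}
Let $\lambda=2+\sqrt2$ if $F=\QQ$, and $\lambda=1+\zeta_8$ otherwise. Then $\Norm\lambda=2$, $\lambda+\lambda'\neq0$ and $[\lambda]=\pm1$. For any $w\in\WW$ put $\omega=\lambda w$, and define $A,B,g,h$, and also $x,m$ if $E<0$, by the formulas of Section~\ref{sFormula}. These are polynomials in the rational coordinates of $w$, so they extend continuously to the compact closure $\Omega$ of $\WW$ in $K_2$. Let $\Omega_0$ be the open and closed subset of $\Omega$ where $g\equiv1\bmod4$ and $h\equiv\pm1\bmod8$.

On $\Omega_0$ we have $A\neq0$. Indeed, $A=2g$ if $E=2$, while for $E<0$ the relation $x^2-Em^2=2\Norm w$ forces $m$ to be odd. So we may define
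$$
\varphi(w)=\Phi(\lambda w)\mu(\lambda,w)[\lambda]\quad\text{on }\Omega_0,\qquad\varphi(w)=0\quad\text{on }\Omega\setminus\Omega_0.
$$
Since $\Norm A$ is a square when $a_1=0$, this function is locally constant by \eqref{LC} and Lemma~\ref{LemMult}. So is $\mu$ on $\Omega\times\Omega$. Compactness provides $j$.

If $\Norm w=p$ is prime, then $p\in S$ exactly when $w\in\Omega_0$, by \eqref{critS} and Section~\ref{sClassical}. In that case Lemma~\ref{LemMult} gives $[\lambda w]=\mu(\lambda,w)[\lambda][w]$, because $\lambda$ is a unit of $R_K$. Now apply Proposition~\ref{PropFormula}.
\end{proof}

Let $\eta_0>1$ be a power of $\ve^2$ with $\eta_0\equiv1\bmod2^j$, and put $\eta=\eta_0^2$. For $w\in\WW$ we have $\mu(\eta_0,w)=\mu(1,w)=1$, so Lemma~\ref{LemMult} gives $[\eta_0w]=[\eta_0][w]$ with $[\eta_0]=\pm1$. Hence $\varphi(w)[w]$ is invariant under $w\mapsto\eta w$. For a non-zero ideal $\nn$ of $\OO_K$, define
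$$
a_\nn=\sum_{\substack{w\in\WW/\langle\eta\rangle\\(w)=\nn}}\varphi(w)[w].
$$
The sum is empty unless $\nn$ is odd. For odd $\nn$ it has exactly $I$ terms, where $I$ is the index of $\langle\eta\rangle$ in $\WW\cap\OO_K^\times$. This index is finite because $K$ has unit rank $1$. Thus $|a_\nn|\leq I$, and
\begin{equation}\label{agreement}
a_\pp=I\,s_E(p)\qquad\text{whenever }\Norm\pp=p\text{ is prime.}
\end{equation}
Put $f=[F:\QQ]$, so that $\Norm w=|ww'|^f$ on $\WW$. A set of representatives for $\WW/\langle\eta\rangle$ is
$$
\DD=\{w\in\WW:1\leq|w/w'|<\eta^2\}.
$$
All conjugates of an element $w\in\DD$ are $O((\Norm w)^{1/(2f)})$.

\section{Proof of Proposition~\ref{PropMain}}
We use Vinogradov's method in the following form \cite[Proposition 5.2]{FIMR}. Let $(a_\nn)$ be a bounded sequence indexed by the non-zero ideals of a number field, and let $0<\vartheta_1,\vartheta_2<1$. Suppose that for every $\epsilon>0$ we have
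\begin{align}
\sum_{\Norm\nn\leq X,\ \dd\mid\nn}a_\nn&\ll_\epsilon X^{1-\vartheta_1+\epsilon},\label{typeI}\\
\sum_{\Norm\mm\leq M}\sum_{\Norm\nn\leq N}\alpha_\mm\beta_\nn a_{\mm\nn}&\ll_\epsilon(M+N)^{\vartheta_2}(MN)^{1-\vartheta_2+\epsilon},\label{typeII}
\end{align}
uniformly in the ideal $\dd$ and in the coefficients $|\alpha_\mm|,|\beta_\nn|\leq1$. Then, with $\Lambda$ the von Mangoldt function on ideals,
\begin{equation}\label{sieve}
\sum_{\Norm\nn\leq X}a_\nn\Lambda(\nn)\ll_\epsilon X^{1-\frac{\vartheta_1\vartheta_2}{2+\vartheta_2}+\epsilon}.
\end{equation}

\subsection{A bilinear estimate}
Estimates of the following kind are well known; see \cite[Section 21]{FI1} and \cite[Proposition 3.6]{KM3}. We include the usual argument, which needs only complete character sums.

\begin{lemma}\label{LemBil}
Let $L$ be a number field of degree $d$, and let $1\leq M\leq N$. Let $a$ run over odd elements of $\OO_L$ whose conjugates are $O(M^{1/d})$, and let $b$ run over non-zero elements of $\OO_L$ whose conjugates are $O(N^{1/d})$. If $|\alpha_a|,|\beta_b|\leq1$, then
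$$
\Sigma=\sum_a\sum_b\alpha_a\beta_b\leg ba_L\ll_\epsilon M^{1-\frac1{6d}}N^{1+\epsilon}.
$$
\end{lemma}

\begin{proof}
There are $O(M)$ values of $a$. By the unit theorem, a given ideal is generated by $O(N^\epsilon)$ of the elements $a$ or $b$. Put $r=3d$. By H\"older's inequality,
$$
|\Sigma|^r\ll M^{r-1}\sum_a\Big|\sum_b\beta_b\leg ba_L\Big|^r=M^{r-1}\sum_c\gamma_c\sum_a\alpha'_a\leg ca_L,
$$
where $|\alpha'_a|=1$ and $\gamma_c=\sum_{b_1\cdots b_r=c}\beta_{b_1}\cdots\beta_{b_r}$. The divisor bound gives $\gamma_c\ll N^\epsilon$. With respect to a fixed integral basis, we may let $c$ run over a full cube of side $Y\asymp N^3$, so that $Y^d\asymp N^r$. By the Cauchy--Schwarz inequality,
$$
|\Sigma|^{2r}\ll M^{2r-2}N^{r+\epsilon}\sum_{a_1,a_2}\Big|\sum_c\leg c{a_1a_2}_L\Big|.
$$
The ideal $(a_1a_2)$ is a square for $O(MN^\epsilon)$ pairs, and for these the inner sum is $O(N^r)$. For any other pair, the summand is a non-principal character modulo $a_1a_2$. It sums to zero over every cube of side $q=|\Norm(a_1a_2)|\ll M^2$, so the inner sum is $\ll qY^{d-1}\ll M^2N^{r-3}$. As $M\leq N$, we conclude that
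\[
|\Sigma|^{2r}\ll M^{2r-2}N^{r+\epsilon}\left(MN^r+M^4N^{r-3}\right)\ll M^{2r-1}N^{2r+\epsilon}.\qedhere
\]
\end{proof}

\subsection{Sums of type II}
By symmetry we may assume that $M\leq N$. Choose one generator $w\in\DD$ of each odd ideal $\mm$. As $z$ runs over the generators of $\nn$ in $\DD$, the product $wz$ runs over the generators of $\mm\nn$ in $\WW/\langle\eta\rangle$. By Lemma~\ref{LemMult}, the sum in \eqref{typeII} equals
$$
\sum_{\Norm w\leq M}\ \sum_{z\in\DD,\ \Norm z\leq N}\alpha_{(w)}[w]\cdot\beta_{(z)}[z]\cdot\varphi(wz)\mu(w,z)\leg{z'}w_K.
$$
Once $w$ and $z$ are fixed modulo $2^j$, the factor $\varphi(wz)\mu(w,z)$ is constant. Lemma~\ref{LemBil} with $L=K$ and $d\leq4$ then bounds the sum by $O(M^{23/24}N^{1+\epsilon})$. So \eqref{typeII} holds with $\vartheta_2=\frac1{24}$.

\subsection{Sums of type I}
Put $Z=X^{1/216}$ and $D=\Norm\dd$. The sum in \eqref{typeI} is trivially $O(X/D)$, so we may assume that $D\leq Z$. The sum equals
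$$
\sum_{\substack{w=u+v\sqrt2\in\DD\\ \Norm w\leq X,\ \dd\mid(w)}}\varphi(w)\leg vu_F.
$$
Let $\mathcal{R}$ be the set of $(u,v)\in(F\otimes\RR)^2=\RR^{2f}$ such that $1\leq|w/w'|<\eta^2$ and $|ww'|\leq1$, and also $w,w'>0$ if $F=\QQ$. In the coordinates $|w|,|w'|$ this is a hyperbolic sector, so $\mathcal{R}$ is bounded and has Lipschitz parametrizable boundary. Our sum runs over points of $\OO_F^2$ in $T\mathcal{R}$, where $T=X^{1/(2f)}$. The remaining conditions on $w$, and the value $\varphi(w)$, depend only on $u$ and $v$ modulo $2^jD$.

Cut $\RR^{2f}$ into cubes of side $T/Z\geq1$. The boundary of $T\mathcal{R}$ meets $O(Z^{2f-1})$ cubes, which together contain $O(X/Z)$ lattice points. There are $O(Z^4)$ cubes inside $T\mathcal{R}$, and $O(Z^4)$ pairs of residue classes modulo $2^jD$. For a fixed cube and a fixed pair of classes, $u$ and $v$ vary independently and $\varphi(w)$ is constant. The terms with $v=0$ vanish unless $u$ is a unit of $\OO_F$, so they contribute $O(1)$. Lemma~\ref{LemBil} with $L=F$, $d\leq2$ and $M=N=X^{1/2}$ bounds the other terms by $O(X^{23/24+\epsilon})$. The whole sum is therefore
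$$
\ll X/Z+Z^8X^{23/24+\epsilon}\ll X^{1-\frac1{216}+\epsilon},
$$
and \eqref{typeI} holds with $\vartheta_1=\frac1{216}$.

\subsection{Conclusion}
With these values of $\vartheta_1$ and $\vartheta_2$, the bound in \eqref{sieve} is $X^{1-\frac1{10584}+\epsilon}$. Higher prime powers and prime ideals of degree greater than one contribute $O(X^{1/2+\epsilon})$. Every $p\in S$ is $1$ modulo $8$, so it splits completely in $K$. Hence \eqref{agreement} gives
$$
\sum_{p\leq X}s_E(p)\log p\ll_\epsilon X^{1-\frac1{10584}+\epsilon},
$$
and Proposition~\ref{PropMain} follows by partial summation. \qed

\begin{thebibliography}{99}

\bibitem{FI1}
J.~B. Friedlander and H.~Iwaniec.
\newblock The polynomial $X^2+Y^4$ captures its primes.
\newblock {\em Ann. of Math. (2)}, 148(3):945--1040, 1998.

\bibitem{FIMR}
J.~B. Friedlander, H.~Iwaniec, B.~Mazur, and K.~Rubin.
\newblock The spin of prime ideals.
\newblock {\em Invent. Math.}, 193(3):697--749, 2013.

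\bibitem{KW84}
P.~Kaplan and K.~S. Williams.
\newblock On the strict class number of $\QQ(\sqrt{2p})$ modulo $16$, $p\equiv1\pmod 8$ prime.
\newblock {\em Osaka J. Math.}, 21(1):23--29, 1984.

\bibitem{Koymans}
P.~Koymans.
\newblock The $16$-rank of $\QQ(\sqrt{-p})$.
\newblock arXiv:1809.07167, 2018.

\bibitem{KM3}
P.~Koymans and D.~Z. Milovic.
\newblock Joint distribution of spins.
\newblock arXiv:1809.09597, 2018.

\bibitem{KM1}
P.~Koymans and D.~Z. Milovic.
\newblock On the $16$-rank of class groups of $\QQ(\sqrt{-2p})$ for primes $p\equiv1\bmod4$.
\newblock {\em Int. Math. Res. Not.}, rny010, 2018.

\bibitem{KM2}
P.~Koymans and D.~Z. Milovic.
\newblock Spins of prime ideals and the negative Pell equation $x^2-2py^2=-1$.
\newblock {\em Compos. Math.}, 155(1):100--125, 2019.

\bibitem{Lang}
S.~Lang.
\newblock {\em Algebraic Number Theory}.
\newblock Second edition, Springer, 1994.

\bibitem{LW82}
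P.~A. Leonard and K.~S. Williams.
\newblock On the divisibility of the class numbers of $\QQ(\sqrt{-p})$ and $\QQ(\sqrt{-2p})$ by $16$.
\newblock {\em Canad. Math. Bull.}, 25(2):200--206, 1982.

\bibitem{Mer}
J.~Merikoski.
\newblock A cubic analogue of the Friedlander--Iwaniec spin over primes.
\newblock arXiv:2012.05675, 2020.

\bibitem{Milovic2}
D.~Z. Milovic.
\newblock On the $16$-rank of class groups of $\QQ(\sqrt{-8p})$ for $p\equiv-1\bmod4$.
\newblock {\em Geom. Funct. Anal.}, 27(4):973--1016, 2017.

\bibitem{Mil}
D.~Z. Milovic.
\newblock On the equations $x^2-2py^2=-1,\pm2$.
\newblock arXiv:1812.02650, 2018.

\bibitem{Neu}
J.~Neukirch.
\newblock {\em Algebraic Number Theory}.
\newblock Springer, 1999.

\bibitem{Redei}
L.~R\'edei.
\newblock Ein neues zahlentheoretisches Symbol mit Anwendungen auf die Theorie der quadratischen Zahlk\"orper. I.
\newblock {\em J. Reine Angew. Math.}, 180:1--43, 1939.

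\bibitem{Scholz}
A.~Scholz.
\newblock \"Uber die L\"osbarkeit der Gleichung $t^2-Du^2=-4$.
\newblock {\em Math. Z.}, 39(1):95--111, 1935.

\bibitem{SteConj}
P.~Stevenhagen.
\newblock The number of real quadratic fields having units of negative norm.
\newblock {\em Experiment. Math.}, 2(2):121--136, 1993.

\end{thebibliography}

\end{document}
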